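\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{proposition}[theorem]{Proposition}
  \newtheorem{lemma}[theorem]{Lemma}
  \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\DD}{\Delta}
\newcommand{\LK}{\operatorname{link}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Retracts and diagonal arrangements]
{Retracts, Cohen--Macaulay complexes and topology of diagonal arrangements}
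\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kim showed that the intersection lattice $L_\DD$ of the diagonal arrangement of a shellable complex $\DD$ is a wedge of spheres, and he counted the spheres. His count is an instance of a formula that writes the lower intervals of $L_\DD$ as wedges of suspended joins of links of $\DD$. We give a necessary and sufficient condition for this formula and show that the condition is decidable. It holds in a sharp homological range, which includes all complexes that are sequentially Cohen--Macaulay over $\ZZ$. The Golod property, which governs the formula for Betti numbers, does not suffice for the homotopy type, even when every link is a sphere or a point up to homotopy.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For $B\subseteq[n]=\{1,\dots,n\}$, write $\overline B=[n]-B$, and let $U_B\subseteq\RR^n$ be the \emph{diagonal subspace} on which the coordinates indexed by $B$ agree. A simplicial complex $\DD$ on $[n]$ with $\dim\DD\le n-3$ determines the \emph{diagonal arrangement}
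$$
\cA_\DD=\{U_{\overline F}\mid F\text{ is a facet of }\DD\}.
$$
Its \emph{intersection lattice} $L_\DD$ consists of the intersections of members of $\cA_\DD$, ordered by reverse inclusion. The lower intervals of $L_\DD$ control the cohomology of the complement of the arrangement \cite{GM} and the homotopy type of its singularity link \cite{ZZ}.

Bj\"orner and Welker \cite{BWe} proved that $L_\DD$ has the homotopy type of a wedge of spheres for the $k$-equal arrangements, and Kozlov \cite{Kozlov} treated a larger class. Kim \cite{Kim} extended this conclusion to all shellable $\DD$ and read off the spheres from a shelling. Beyond the shellable case, Betti numbers can be computed through the theory of Golod rings \cite{PRW,HRW,Berglund,BBH}, but this does not give homotopy types.

Our aim is to find the exact range of validity of Kim's description. We first put it in a form that mentions no shelling. Call the complements of the facets of $\DD$ \emph{edges}. Call $B\subseteq[n]$ \emph{admissible} if it contains an edge, that is, if $\overline B\in\DD$. For such $B$ put
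$$
\DD_B=\LK_\DD\overline B,\qquad
L_{<B}=\{H\in L_\DD\mid \RR^n\ne H\supsetneq U_B\}.
$$
If $U_B\in L_\DD$, then $L_{<B}$ is the open interval $(\hat0,U_B)$. Otherwise it has a greatest element and is contractible. Define
\begin{equation}\label{eq-wedge}
\cW_B=\bigvee_{\{B_1,\dots,B_p\}}\ \bigvee_{(p-1)!\text{ copies}}
\Sigma^{2p-2}\bigl(\DD_{B_1}*\cdots*\DD_{B_p}\bigr),
\end{equation}
where the first wedge runs over the partitions of $B$ into $p\ge1$ admissible sets. For shellable $\DD$ this is Kim's wedge of spheres (see Section~\ref{sec-known}).

Let $E_B$ be the set of edges contained in $B$. Regard a family $S\subseteq E_B$ as a hypergraph with vertex set $B$, in which an uncovered vertex is a component by itself. There are two simplicial complexes $N_B\subseteq X_B$ on $E_B$:
\begin{align*}
N_B&=\{S\subseteq E_B\mid S\text{ does not cover }B\},\\
X_B&=\{S\subseteq E_B\mid S\text{ has at least two components}\}.
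\end{align*}
The main result is the following.

\begin{theorem}\label{thm-main}
The following conditions on $\DD$ are equivalent.
\begin{enumerate}[\rm(a)]
\item $L_{<B}$ is homotopy equivalent to $\cW_B$ for every admissible $B$.
\item $N_B$ is a topological retract of $X_B$ for every admissible $B$.
\end{enumerate}
Moreover, there is an algorithm that decides whether they hold.
\end{theorem}

We call $\DD$ \emph{split} if these conditions hold. The homotopy equivalences in (a) are not assumed to be compatible with any maps.

The next theorem gives a purely homological sufficient condition. Let $\DD\up m$ be the subcomplex generated by the facets of dimension at least $m$.

\begin{theorem}\label{thm-range}
Let $s=n-3-\dim\DD$. Suppose that for all $m\le\dim\DD$ and all $\sigma\in\DD\up m$,
\begin{equation}\label{eq-range}
\widetilde H_i(\LK_{\DD\up m}\sigma;\ZZ)=0\qquad\text{for } i<m-|\sigma|-s.
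\end{equation}
Then $\DD$ is split. In particular, every complex that is sequentially Cohen--Macaulay over $\ZZ$ is split.
\end{theorem}

Sequential Cohen--Macaulayness is \eqref{eq-range} with $0$ in place of $s$. For every value of $s$, the theorem becomes false if $s$ is replaced by $s+1$ in \eqref{eq-range} (Example~\ref{ex-sharp}).

For wedges of spheres we obtain the following statement. It applies to every sequentially Cohen--Macaulay complex over $\ZZ$, and it still applies after an arbitrary set of diagonal hyperplanes has been added to the arrangement (and the subspaces lying in them discarded).

\begin{corollary}\label{cor-spheres}
Suppose that $\LK_\DD\sigma$ is sequentially Cohen--Macaulay over $\ZZ$ for every face $\sigma$ that lies in no facet of dimension $n-3$.
\begin{enumerate}[\rm(1)]
\item If two facets have union $[n]$, or if $\dim\DD=n-3$, then $L_\DD$ is homotopy equivalent to a wedge of spheres.
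\item Otherwise $L_\DD$ is homotopy equivalent to the link of the intersection of all facets. This link is homotopy equivalent to a wedge of spheres if it is simply connected.
\end{enumerate}
\end{corollary}

The following example shows that case (2) has to be set apart, and that case (1) reaches well beyond shellability.

\begin{example}
Let $\Gamma$ triangulate the Poincar\'e homology $3$-sphere on a vertex set $V$ with $|V|\ge9$. It is Cohen--Macaulay over $\ZZ$ and no two of its facets cover $V$. Hence $L_\Gamma\simeq\Gamma$, which is not a wedge of spheres.

Now take a set $A$ disjoint from $V$ with $|A|\ge|V|$. Let $\DD$ consist of the join of $\Gamma$ with the simplex on $A$, together with all subsets of $V\cup A$ of size at most $|A|$. Each $\DD\up m$ either equals this join or contains the full $m$-skeleton of the simplex on $V\cup A$, so $\DD$ is sequentially Cohen--Macaulay over $\ZZ$. Both $V$ and $A$ are faces, so $L_\DD$ is a wedge of spheres. Its lower interval $(\hat0,U_V)$, however, is homotopy equivalent to $\Gamma$.
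\end{example}

Condition (a) holds at the level of Betti numbers over a field exactly when the monomial ring defined by the edges is Golod over that field. One might therefore hope that $\DD$ is split whenever this ring is Golod over every field. This is false. In Proposition~\ref{prop-hopf} we construct a complex with this property in which every link is homotopy equivalent to a sphere or a point, while $L_\DD\simeq\Sigma\CP^2$.

Section~\ref{sec-basic} collects the tools we use, and Section~\ref{sec-known} relates the results to earlier work. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}, and Theorem~\ref{thm-range} and Corollary~\ref{cor-spheres} in Section~\ref{sec-CM}. Section~\ref{sec-link} treats the singularity link, and Section~\ref{sec-examples} contains the two counterexamples.

\section{Basic notions and definitions}\label{sec-basic}

Simplicial complexes are finite, and an element of the ground set need not be a vertex. We write $2^F$ for the simplex on $F$. The complex $\{\emptyset\}$ is the empty space $\Sp^{-1}$, and $\Sigma Y=\Sp^0*Y$. A poset stands for its order complex, and a lattice for the order complex of its proper part. ``Wedge of spheres'' is always meant up to homotopy equivalence, and a point is the empty wedge. A map is \emph{essential} if it is not null-homotopic.

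\begin{definition}[see \cite{BWW}]
A complex $\Gamma$ is \emph{sequentially acyclic} if $\widetilde H_i(\Gamma\up m;\ZZ)=0$ for all $i<m\le\dim\Gamma$. It is \emph{sequentially Cohen--Macaulay over $\ZZ$} if the links of all its faces, including the empty face, are sequentially acyclic.
\end{definition}

Since $(\LK_\DD\sigma)\up{m-|\sigma|}=\LK_{\DD\up m}\sigma$, this is condition \eqref{eq-range} with $0$ in place of $s$. Shellable complexes, pure or not, have this property \cite{BWa,BWW}.

We use the following standard facts; see \cite{Bjorner,Hatcher}.
\begin{enumerate}[({T}1)]
\item A subcomplex is a retract if and only if its inclusion has a left homotopy inverse.
\item A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.
\item The suspension of a nonempty finite complex is homotopy equivalent to $R\vee Y$, where $R$ is a finite wedge of circles and $Y$ is a simply connected finite complex. Hence a suspension whose reduced integral homology vanishes in degrees $\le c$ is $c$-connected.
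\item Joins distribute over wedges up to homotopy. Hence if $\Sigma Y$ and $\Sigma Y'$ are wedges of spheres, then so is $\Sigma(Y*Y')$.
\item (Nerve theorem.) If $Y$ is covered by subcomplexes $Y_\alpha$ all of whose nonempty intersections are contractible, then $Y$ is homotopy equivalent to the nerve. If a subcomplex $Y'$ has a cover of the same kind by possibly empty subcomplexes $Y'_\alpha\subseteq Y_\alpha$, then the inclusion $Y'\subseteq Y$ corresponds to the inclusion of nerves.
\end{enumerate}

The elements of $L_\DD-\{\hat0\}$ are the subspaces $H=U_{A_1}\cap\dots\cap U_{A_r}$, where the $A_j$ are disjoint admissible sets with $U_{A_j}\in L_\DD$. The interval $[\hat0,H]$ is the product of the intervals $[\hat0,U_{A_j}]$. Thus, as in \cite[Section 4]{Kim},
\begin{equation}\label{eq-product}
(\hat0,H)\simeq\Sigma^{r-1}(L_{<A_1}*\dots*L_{<A_r}).
\end{equation}

Two deeper results are needed, the first only for the implication (a)$\Rightarrow$(b) and the second only for the algorithm. The first is a case of Sullivan's theorem that profinite completion is injective on homotopy classes of maps out of a finite complex.

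\begin{theorem}[{\cite[Theorem 3.2]{Sullivan}}]\label{thm-sullivan}
Let $f\colon W\to Y$ be an essential map of finite complexes, with $Y$ simply connected. Then there is a map $u$ from $Y$ to a connected CW complex with finite homotopy groups such that $uf$ is essential.
\end{theorem}

\begin{theorem}[\cite{FV}]\label{thm-FV}
There is an algorithm that decides whether two simplicial maps from a finite complex to a simply connected finite complex are homotopic.
\end{theorem}

\section{Special cases that were known}\label{sec-known}

We first recover Kim's theorem and his count. Let $F_1,\dots,F_q$ be a shelling of $\DD$. The faces that first appear with $F_i$ form an interval $[F_i-G_i,F_i]$ for some $G_i\subseteq F_i$. The induced shelling of $\LK_\DD\sigma$ has the intervals $[F_i-G_i-\sigma,\,F_i-\sigma]$, for $F_i\supseteq\sigma$. By \cite{BWa}, the link is a wedge with one sphere for each interval that consists of a single face. So it has one sphere of dimension $|F_i|-|\sigma|-1$ for each $i$ with $G_i\subseteq\sigma\subseteq F_i$.

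Therefore $\cW_B$ has $(p-1)!$ spheres for each family $\{(B_j,F_{i_j})\}_{j=1}^p$ in which the $B_j$ partition $B$ and $G_{i_j}\subseteq\overline{B}_j\subseteq F_{i_j}$. Their dimension is
$$
2p-3+\sum_{j=1}^p\bigl(|F_{i_j}|-n+|B_j|\bigr)=p(2-n)+\sum_{j=1}^p|F_{i_j}|+|B|-3.
$$
These families are Kim's shelling-trapped decompositions, and these are his dimensions. Thus Theorem~\ref{thm-range} contains the homotopy types found in \cite{Kim}, and with them those in \cite{BWe,Kozlov}. Kim also represents the spheres by explicit chains built from the shelling. We do not extend that part of his work.

Next we explain what was known about Betti numbers. For a field $\FF$, let $R_\DD=\FF[x_1,\dots,x_n]/(x^e\mid e\text{ an edge})$, where $x^e=\prod_{i\in e}x_i$. Peeva, Reiner and Welker \cite{PRW} connected this ring with $\cA_\DD$. Berglund \cite{Berglund} introduced the complexes $X_B$ to compute its Poincar\'e series. Berglund, Blasiak and Hersh \cite{BBH} restated his formula in terms of $L_\DD$ and used it to study the Golod property. The following is a reformulation of Berglund's criterion.

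\begin{proposition}[Berglund]\label{prop-golod}
The ring $R_\DD$ is Golod if and only if $X_B$ and $\cW_B$ have the same reduced Betti numbers over $\FF$ for every admissible $B$.
\end{proposition}

\begin{proof}
Let $\ell_B(z)$ and $h_B(z)$ be the generating functions of the reduced Betti numbers of $X_B$ and $\DD_B$. By \cite[Section 4]{Berglund}, the multigraded Poincar\'e series of $R_\DD$ is $\prod_i(1+x_iz)/b$, where $b$ is squarefree in the $x_i$ and
$$
b\equiv\prod_B(1-z^3\ell_Bx^B)\pmod{x_1^2,\dots,x_n^2}.
$$
By Hochster's formula, the ring is Golod exactly when $b=1-\sum_Bz^3h_Bx^B$. Taking logarithms modulo the squares turns this into the equations
$$
\ell_B=\sum_{\{B_1,\dots,B_p\}}(p-1)!\,z^{3p-3}h_{B_1}\cdots h_{B_p}.
$$
The right side is the generating function for $\cW_B$.
\end{proof}

Herzog, Reiner and Welker \cite{HRW} proved that $R_\DD$ is Golod when $\DD$ is sequentially Cohen--Macaulay over $\FF$. In that case the Betti numbers were thus known, and what is new here is the homotopy type.

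When any two edges meet, $\cW_B$ has only the term $\DD_B$. In this situation Tril \cite{Tril} compared the complement of $\cA_\DD$ with that of a coordinate arrangement. Under the stronger assumption $n>2\dim\DD+2$, for which \eqref{eq-range} holds automatically, Iriye and Kishimoto \cite{IK1} decomposed suspensions of unions of diagonal subspaces. Homotopy versions of the Golod property have also been studied for coordinate arrangements \cite{IK2,BG}, where sequential Cohen--Macaulayness and connectivity hypotheses play a role similar to theirs in Theorem~\ref{thm-range}.

\section{Proof of main theorem}\label{sec-main}

We show that, for every $\DD$, the complex $X_B$ is built from $N_B$ by attaching cones whose bases are determined by smaller sets. Conditions (a) and (b) will both turn out to say that all the attaching maps are null-homotopic.

\begin{lemma}\label{lem-models}
For every admissible $B$, we have $N_B\simeq\DD_B$ and $X_B\simeq L_{<B}$.
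\end{lemma}

\begin{proof}
The facets of $\DD_B$ are the sets $B-e$ with $e\in E_B$, and $N_B$ is their nerve. The order complex of $L_{<B}$ is covered by those of the subposets $\{H\mid H\subseteq U_e\}$, $e\in E_B$. The subposets indexed by $S$ have a common element exactly when $\bigcap_{e\in S}U_e\ne U_B$, that is, when $S\in X_B$. In that case their intersection has a least element. Apply (T5).
\end{proof}

A \emph{splitting} of $B$ is a pair $(C,D)$ of admissible sets with $B=C\sqcup D$. One exists if and only if $B$ contains two disjoint edges. Call $B$ \emph{degenerate} if $E_B$ consists of two edges that partition $B$.

\begin{lemma}\label{lem-suspension}
If an admissible set $B$ has no splitting, then $X_B=N_B$ and $\cW_B=\DD_B$. If $B$ has a splitting, then $\DD_B$ is homotopy equivalent to the suspension of a finite complex, and this complex is nonempty unless $B$ is degenerate.
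\end{lemma}

\begin{proof}
A disconnected family that covers $B$ contains two disjoint edges, which gives the first claim. If $(C,D)$ is a splitting, then $C$ and $D$ are faces of $\DD_B$. Let $t\colon\DD_B\to[0,1]$ be the sum of the barycentric coordinates indexed by $C$. The polyhedra $t^{-1}[0,\frac12]$ and $t^{-1}[\frac12,1]$ deformation retract linearly onto the simplices $2^D$ and $2^C$. By (T2), $\DD_B\simeq\Sigma\,t^{-1}(\frac12)$. If $t^{-1}(\frac12)$ is empty, then the facets of $\DD_B$ are $C$ and $D$, so $B$ is degenerate.
\end{proof}

In particular, when \eqref{eq-wedge} has more than one term, each term is connected or equivalent to $\Sp^0$. So the choice of base points does not matter.

\subsection{Attaching cones}

In this subsection $X=Z_0\cup T_1\cup\dots\cup T_m$ is a simplicial complex, where $Z_0$ is a connected subcomplex and the $T_i$ are contractible subcomplexes. Put
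\begin{equation}\label{eq-filtration}
Z_i=Z_0\cup T_1\cup\dots\cup T_i,\qquad
W_i=T_i\cap Z_{i-1},\qquad
V_i=T_i\cap\Bigl(Z_0\cup\bigcup_{j\ne i}T_j\Bigr),
\end{equation}
and assume that each $W_i$ is nonempty. Relative to $Z_{i-1}$, the complex $Z_i$ is homotopy equivalent to the mapping cone of the inclusion $W_i\to Z_{i-1}$. Call the filtration \emph{trivial} if all these inclusions are null-homotopic. In that case $Z_0$ is a retract of $X$ and
\begin{equation}\label{eq-trivial}
X\simeq Z_0\vee\Sigma W_1\vee\dots\vee\Sigma W_m .
\end{equation}
We prove a partial converse to each of these two conclusions.

\begin{lemma}\label{lem-retract}
If $Z_0$ is a retract of $X$ and each $W_i$ is a retract of $V_i$, then the filtration is trivial.
\end{lemma}

\begin{proof}
If there is a retraction $r\colon X\to Z_{i-1}$, then $W_i\to Z_{i-1}$ factors through $T_i$ and is null-homotopic. So it is enough to construct from $r$ a retraction onto $Z_i$.

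Let $\rho\colon V_i\to W_i$ be a retraction, and let $X'=Z_0\cup\bigcup_{j\ne i}T_j$. Since $T_i$ is contractible, the inclusion $V_i\to T_i$ is homotopic to $\rho$ relative to $W_i$. Composing with $r$ gives a homotopy in $Z_{i-1}$ from $r|_{V_i}$ to $\rho$, relative to $W_i=V_i\cap Z_{i-1}$. Extend it by the constant homotopy on $Z_{i-1}$, and then to a homotopy of $r|_{X'}$. The final map is a retraction $r'\colon X'\to Z_{i-1}$ with $r'|_{V_i}=\rho$.

Now extend $\rho$ to a map $g\colon T_i\to T_i$. The maps $r'$ and $g$ agree on $X'\cap T_i=V_i$, so they define a map $X\to Z_i$. Its restriction to $Z_i$ is homotopic to the identity, because $g$ is homotopic to the identity of $T_i$ relative to $W_i$. By (T1), $Z_i$ is a retract of $X$.
\end{proof}

For the second converse we extend Theorem~\ref{thm-sullivan} to suspensions that are not simply connected.

\begin{lemma}\label{lem-detect}
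Let $f\colon W\to Z$ be an essential map of connected finite complexes, where $Z$ is homotopy equivalent to the suspension of a finite complex. Then there is a connected finite regular covering $Z'\to Z$ such that either
\begin{enumerate}[\rm(i)]
\item $f$ does not lift to $Z'$, or
\item there are a lift $f'$ and a map $q$ from $Z'$ to a simply connected finite complex such that $qf'$ is essential.
\end{enumerate}
Consequently, $gf$ is essential for some map $g$ from $Z$ to a connected CW complex $M$ with finite homotopy groups.
\end{lemma}

\begin{proof}
We may take $Z=R\vee Y$ as in (T3). The group $\pi=\pi_1(Z)$ is free, hence residually finite. If $f$ is nontrivial on fundamental groups, this gives (i).

Otherwise $f$ has a lift $\tilde f$ to the universal cover, which is a tree with a copy of $Y$ attached at each vertex $\gamma\in\pi$. The image of $\tilde f$ lies in the union $Z_J$ of the tree and the copies indexed by some finite set $J\subseteq\pi$. The map $\tilde f\colon W\to Z_J$ is essential because $f$ is. Choose a finite quotient $\pi\to G$ that is injective on $J$. The corresponding covering $Z'$ is a graph with a copy of $Y$ at each vertex. Let $q\colon Z'\to\bigvee_GY$ collapse the graph. The composite
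$$
Z_J\longrightarrow Z'\xrightarrow{\ q\ }\bigvee_GY\longrightarrow\bigvee_JY
$$
merely collapses the tree, so it is a homotopy equivalence. This gives (ii).

For the last claim, let $G$ be the deck group. In case (i) take $M=K(G,1)$. In case (ii), Theorem~\ref{thm-sullivan} gives $u\colon Z'\to M'$ with $uf'$ essential, where $M'$ is connected with finite homotopy groups. The map $z\mapsto(u(\gamma z))_{\gamma\in G}$ from $Z'$ to $\prod_GM'$ is equivariant for the action that permutes the factors. It induces
$$
g\colon Z\simeq EG\times_GZ'\longrightarrow M=EG\times_G\textstyle\prod_GM'.
$$
The space $M$ has a finite covering equivalent to $\prod_GM'$, so its homotopy groups are finite. The map $gf$ has a lift to this covering with $uf'$ as one coordinate. A null-homotopy of $gf$ would lift as well, so $gf$ is essential.
\end{proof}

The next lemma is a homotopy analogue of Miyata's theorem \cite{Miyata} that a short exact sequence of finitely generated modules over a commutative Noetherian ring splits if its middle term is isomorphic to the sum of the other two.

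\begin{lemma}\label{lem-count}
Suppose that $Z_0$ is homotopy equivalent to the suspension of a nonempty finite complex. If there is any homotopy equivalence \eqref{eq-trivial}, then the filtration is trivial.
\end{lemma}

\begin{proof}
Let $M$ be a connected CW complex with finite homotopy groups. For a connected finite complex $Y$, the set $[Y,M]$ of based homotopy classes is finite. Its size $\nu(Y)$ depends only on the homotopy type of $Y$ and is multiplicative on wedges.

Take a base point in $W_i$. In the cofibre sequence of $W_i\to Z_{i-1}$, the group $[\Sigma W_i,M]$ acts transitively on each nonempty fibre of the restriction $[Z_i,M]\to[Z_{i-1},M]$. Hence
$$
\nu(Z_i)\le\nu(Z_{i-1})\,\nu(\Sigma W_i),
$$
and the inequality is strict if the restriction is not surjective. By \eqref{eq-trivial} we have $\nu(Z_m)=\nu(Z_0)\prod_i\nu(\Sigma W_i)$, so equality holds for every $i$. Thus, for every such $M$, every map $Z_{i-1}\to M$ extends over $Z_i$ and is null-homotopic on $W_i$.

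Suppose that $i$ is the least index for which $W_i\to Z_{i-1}$ is essential. Since $Z_{i-1}$ is connected, the inclusion is essential on some component of $W_i$. By minimality, $Z_{i-1}\simeq Z_0\vee\bigvee_{j<i}\Sigma W_j$, which is equivalent to a suspension. Lemma~\ref{lem-detect} now contradicts the previous paragraph.
\end{proof}

\subsection{The filtration of $X_B$}

Fix an admissible set $B$ and an element $v\in B$. List the splittings $(C,D)$ of $B$ with $v\in D$ as $(C_1,D_1),\dots,(C_m,D_m)$, so that $|D_1|\le\dots\le|D_m|$. Put
$$
Z_0=N_B,\qquad T_i=2^{E_{C_i}}*2^{E_{D_i}},
$$
and define $Z_i$, $W_i$ and $V_i$ by \eqref{eq-filtration}.

\begin{lemma}\label{lem-filtration}
We have $Z_m=X_B$. For $(C,D)=(C_i,D_i)$,
\begin{align*}
W_i&=(N_C*2^{E_D})\cup(2^{E_C}*X_D)\simeq\Sigma(\DD_C*X_D),\\
V_i&=(X_C*2^{E_D})\cup(2^{E_C}*X_D).
\end{align*}
In particular $W_i$ is nonempty. If $N_C$ is a retract of $X_C$, then $W_i$ is a retract of $V_i$.
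\end{lemma}

\begin{proof}
Clearly $T_j\subseteq X_B$. Let $S\in X_B-N_B$. Every component of $S$ contains an edge. So the sets $D_j$ with $S\in T_j$ are exactly the unions of components of $S$ that contain $v$ and differ from $B$. The smallest of these is the component of $v$, and it is the only one if and only if $S$ has exactly two components. In particular $Z_m=X_B$.

Now let $S=S_C\sqcup S_D\in T_i$, with $S_C\subseteq E_C$ and $S_D\subseteq E_D$. By the above, $S\notin W_i$ if and only if $S_C$ covers $C$ and $S_D$ is connected on $D$. Likewise, $S\notin V_i$ if and only if $S_C$ is connected on $C$ and $S_D$ is connected on $D$. This proves the two equalities. The complex $W_i$ is a union of two cones that meet in $N_C*X_D$, so (T2) and Lemma~\ref{lem-models} give its homotopy type.

Finally, extend a retraction $X_C\to N_C$ to a self-map $\phi$ of the simplex $2^{E_C}$. The self-map $\phi*\mathrm{id}$ of $T_i$ sends $V_i$ into $W_i$. The straight-line homotopy from $\phi$ to the identity fixes $N_C$, so its join with the identity preserves $W_i$. Hence $W_i\to V_i$ has a left homotopy inverse, and (T1) applies.
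\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If some $B$ is degenerate, then $X_B$ is a segment, $N_B$ is its boundary, and $\cW_B\simeq\Sp^0\vee\Sp^1$. Both (a) and (b) then fail. So assume that no $B$ is degenerate.

If $B$ has no splitting, the statements in (a) and (b) hold for $B$ by Lemmas~\ref{lem-models} and \ref{lem-suspension}. If $B$ has a splitting, then $N_B$ is equivalent to the suspension of a nonempty complex, so Lemmas~\ref{lem-retract} and \ref{lem-count} are available for the filtration of $X_B$. We show that (a) and (b) are each equivalent to the following condition.
\begin{enumerate}
\item[(c)] The filtration of $X_B$ is trivial for every $B$ that has a splitting.
\end{enumerate}

The summands of \eqref{eq-wedge}, counted with multiplicity, can be indexed by the ordered partitions $(B_1,\dots,B_p)$ with $v\in B_p$. Grouping those with $p\ge2$ according to $B_1$ and using (T4) gives
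\begin{equation}\label{eq-recursion}
\cW_B\simeq\DD_B\vee\bigvee_{i=1}^m\Sigma^2(\DD_{C_i}*\cW_{D_i}).
\end{equation}
By Lemma~\ref{lem-filtration}, statement \eqref{eq-trivial} for $X_B$ reads
\begin{equation}\label{eq-recursionX}
X_B\simeq\DD_B\vee\bigvee_{i=1}^m\Sigma^2(\DD_{C_i}*X_{D_i}).
\end{equation}

Assume (c). Then (b) and \eqref{eq-recursionX} hold, and comparison with \eqref{eq-recursion} gives (a) by induction on $|B|$. Assume (b). Then each $W_i$ is a retract of $V_i$ by Lemma~\ref{lem-filtration}, and Lemma~\ref{lem-retract} gives (c). Assume (a). Applying it to $B$ and to the $D_i$ turns \eqref{eq-recursion} into \eqref{eq-recursionX}, and Lemma~\ref{lem-count} gives (c).

For the algorithm, first check for degenerate sets. Then, for each $B$, test the inclusions $f\colon W_i\to Z_{i-1}$ in order of increasing $i$, and stop at the first essential one. Whenever $f$ is tested, $Z_{i-1}$ is connected and equivalent to a suspension. Run two searches in parallel. The first looks for a null-homotopy that is simplicial on an iterated barycentric subdivision. By simplicial approximation, it succeeds exactly when $f$ is null-homotopic. The second looks for data satisfying (i) or (ii) of Lemma~\ref{lem-detect} on some component of $W_i$. One can enumerate finite coverings, lifts, simply connected finite complexes (each with a proof that its edge-path group is trivial), and simplicial maps from subdivisions, and (ii) can be tested by Theorem~\ref{thm-FV}. Such data exist exactly when $f$ is essential. So exactly one search terminates, and this decides (c).
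\end{proof}

\section{Sequentially Cohen--Macaulay complexes}\label{sec-CM}

To prove Theorem~\ref{thm-range} we shrink $X_B$ until there is no obstruction to a retraction. The smaller complex is a broken circuit complex of the kind used in \cite{Lyubeznik,BZ}.

\begin{proof}[Proof of Theorem~\ref{thm-range}]
The smallest size of an edge is $k=n-1-\dim\DD=s+2$. Fix an admissible $B$, and order $E_B$ linearly so that edges of smaller size come first. For $S\subseteq E_B$ write $S_{>e}=\{f\in S\mid f>e\}$. Call $S$ \emph{reduced} if no $e\in E_B$ is contained in a component of $S_{>e}$. The reduced families form a simplicial complex. For a complex $Y$ on $E_B$, let $\widehat Y$ be its subcomplex of reduced faces. Let $N^d\subseteq X^d$ be the subcomplexes of $N_B\subseteq X_B$ induced on the edges of size at most $d$.

\smallskip
\emph{Step 1. The inclusions $\widehat N^d\subseteq N^d$ and $\widehat X^d\subseteq X^d$ are homotopy equivalences.}

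For a partition $\lambda$ of $B$, let $Q_\lambda$ be the simplex whose vertices are the edges of size at most $d$ that lie in a block of $\lambda$. These simplices are closed under intersection. The complex $X^d$ is the union of those for which $\lambda$ has at least two blocks, and $N^d$ is the union of those for which $\lambda$ has a singleton block. By (T5), it suffices to show that if $Q_\lambda$ has a vertex, then $\widehat Q_\lambda$ is a cone whose apex is the least vertex $e_0$.

Let $S\in\widehat Q_\lambda$, and suppose that some $e\in E_B$ lies in a component of $(S\cup\{e_0\})_{>e}$. Since $|e|\ge2$, this family is nonempty, and so $|e|\le d$. Also $e$ lies in a block of $\lambda$. Therefore $e\ge e_0$ and $(S\cup\{e_0\})_{>e}=S_{>e}$. This is impossible because $S$ is reduced.

\smallskip
\emph{Step 2. A face $S$ of $\widehat X^d$ outside $\widehat X^{d-1}\cup\widehat N^d$ has dimension at most $|B|-d-k+1$.}

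Such an $S$ covers $B$, has $p\ge2$ components, and contains an edge of size $d$. Let $d_j\ge k$ be the largest size of an edge of $S$ in the $j$th component, so that some $d_j$ equals $d$. Start with $|B|$ isolated vertices and insert the edges of $S$ in decreasing order. Since $S$ is reduced, each insertion lowers the number of components. The first edge inserted in the $j$th component lowers it by $d_j-1$. Hence $|B|-p\ge|S|+\sum_j(d_j-2)$, and
$$
|S|\le|B|-\sum_{j=1}^p(d_j-1)\le|B|-(d-1)-(k-1).
$$

\smallskip
\emph{Step 3. There is a retraction $r_d\colon\widehat X^d\to\widehat N^d$ for every $d\ge1$.}

For $d=1$ both spaces are empty. Suppose that $r_{d-1}$ is given. Since $\widehat X^{d-1}\cap\widehat N^d=\widehat N^{d-1}$, it combines with the identity to give a retraction $\widehat X^{d-1}\cup\widehat N^d\to\widehat N^d$. If $\widehat X^d$ has no further faces, we are done.

Otherwise $B$ contains two disjoint edges of size at most $d$. The edges of size at most $d$ are the edges of $\DD\up m$, where $m=n-1-d$. Apply Lemmas~\ref{lem-models} and \ref{lem-suspension} to $\DD\up m$. Together with Step 1, they show that $\widehat N^d\simeq\LK_{\DD\up m}\overline B$ and that this space is equivalent to a suspension. By \eqref{eq-range}, its reduced homology vanishes in degrees less than
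$$
m-|\overline B|-s=|B|-d-k+1.
$$
By (T3) it is $(|B|-d-k)$-connected. By Step 2, the retraction therefore extends over the remaining faces, taken in order of dimension.

\smallskip
For $d=n$, Steps 1 and 3 give a left homotopy inverse of $N_B\to X_B$. So condition (b) of Theorem~\ref{thm-main} holds.
\end{proof}

To obtain spheres we need the following lemma. Similar arguments appear in \cite{BWW,IK2}.

\begin{lemma}\label{lem-acyclic}
Let $\Gamma$ be sequentially acyclic. Then $\Sigma\Gamma$ is a wedge of spheres. If $\Gamma$ is simply connected, or is homotopy equivalent to the suspension of a finite complex, then $\Gamma$ is a wedge of spheres.
\end{lemma}

\begin{proof}
The complex $\Sp^0*\Gamma$ is again sequentially acyclic, so it suffices to prove the second claim. Unless $\Gamma\simeq\Sp^0$, we have $\Gamma\simeq R\vee Y$ as in (T3).

Let $2\le m\le\dim\Gamma$. Then $H_m(Y)\cong H_m(\Gamma)=H_m(\Gamma\up m)$. Since $H_m(\Gamma\up{m+1})=0$, this group embeds in $H_m(\Gamma\up m,\Gamma\up{m+1})$. The latter is free, because the pair has no cells above dimension $m$.

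The complex $\Gamma\up m$ is connected and has $H_1=0$. The plus construction \cite[Proposition 4.40]{Hatcher} embeds it, by a homology isomorphism, in a simply connected complex $P$. Then $P$ is $(m-1)$-connected. As $Y$ is simply connected, the map $\Gamma\up m\to\Gamma\to Y$ extends over $P$ by obstruction theory. The Hurewicz theorem for $P$ now shows that every class in $H_m(Y)$ is represented by a map $\Sp^m\to Y$. Choosing bases in all degrees gives a homology isomorphism from a simply connected wedge of spheres to $Y$. It is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\begin{lemma}\label{lem-hyperplanes}
Under the hypothesis of Corollary~\ref{cor-spheres}, $\Sigma X_B$ is a wedge of spheres for every admissible $B$. If $B$ contains two disjoint edges or an edge of size $2$, then $X_B$ is a wedge of spheres.
\end{lemma}

\begin{proof}
We use induction on $|B|$. Suppose first that $B$ contains no edge of size $2$. Then $\DD_B$ is a sequentially Cohen--Macaulay complex on $B$ whose set of edges is $E_B$. Theorem~\ref{thm-range}, applied to $\DD_B$, gives $X_B\simeq\cW_B$. By Lemma~\ref{lem-acyclic} and (T4), the terms with $p\ge2$ are wedges of spheres, and so is the suspension of the remaining term $\DD_B$. If $B$ contains two disjoint edges, then $\DD_B$ itself is a wedge of spheres by Lemmas~\ref{lem-suspension} and \ref{lem-acyclic}.

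Now let $e=\{a,b\}\subseteq B$ be an edge. We argue as in the complementation formula of Bj\"orner and Walker \cite{BWal}. If $B=e$, then $X_B=\Sp^{-1}$. Otherwise $e$ is a vertex of $X_B$. The faces outside its closed star are the families that have exactly two components $C\ni a$ and $D\ni b$. Collapsing the star leaves a wedge with one summand for each pair $(C,D)$ that occurs. This summand is the quotient of the simplex $2^{E_C\cup E_D}$ by the subcomplex of families with at least three components, so it is equivalent to the suspension of that subcomplex. It is therefore equivalent to $\Sigma X_D$ if $C=\{a\}$, to $\Sigma X_C$ if $D=\{b\}$, and otherwise, by (T2), to $\Sigma^2(X_C*X_D)$. By induction and (T4), each of these is a wedge of spheres.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-spheres}]
Write the top element of $L_\DD$ as $U_{A_1}\cap\dots\cap U_{A_r}$, as in \eqref{eq-product}. Two facets have union $[n]$ exactly when the corresponding edges are disjoint, and $\dim\DD=n-3$ exactly when some edge has size $2$.

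If $r\ge2$, we are in case (1), and the claim follows from \eqref{eq-product}, Lemma~\ref{lem-hyperplanes} and (T4). If $r=1$, then $L_\DD\simeq X_B$, where $B$ is the union of all edges. In case (1), apply Lemma~\ref{lem-hyperplanes}. In case (2) we have $X_B=N_B\simeq\DD_B$, where $\overline B$ is the intersection of all facets, and Lemma~\ref{lem-acyclic} gives the last claim.
\end{proof}

\section{The homotopy type of the singularity link}\label{sec-link}

The singularity link of $\cA_\DD$ is $\mathcal V^\circ_\DD=\Sp^{n-1}\cap\bigcup_{H\in\cA_\DD}H$. By the theorem of Ziegler and \v Zivaljevi\'c \cite{ZZ},
\begin{equation}\label{eq-ZZ}
\mathcal V^\circ_\DD\simeq\bigvee_{H\in L_\DD-\{\hat0\}}\Sigma^{\dim H}(\hat0,H).
\end{equation}

\begin{corollary}
If $\DD$ is split, then
$$
\mathcal V^\circ_\DD\simeq\bigvee_{(B_1,\dots,B_p)}\Sigma^{\,n+2p-1-\sum_j|B_j|}\bigl(\DD_{B_1}*\dots*\DD_{B_p}\bigr),
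$$
where the wedge runs over all nonempty sequences of pairwise disjoint admissible sets. If $\DD$ satisfies the hypothesis of Corollary~\ref{cor-spheres}, then $\mathcal V^\circ_\DD$ is a wedge of spheres in both of its cases.
\end{corollary}

\begin{proof}
The subspace $H=U_{A_1}\cap\dots\cap U_{A_r}$ has dimension $n+r-\sum_i|A_i|\ge1$. By \eqref{eq-product}, it contributes
$$
\Sigma^{\,n+2r-1-\sum_i|A_i|}(X_{A_1}*\dots*X_{A_r})
$$
to \eqref{eq-ZZ}. The second claim follows from Lemma~\ref{lem-hyperplanes} and (T4).

For the first claim, we may let $\{A_1,\dots,A_r\}$ run over all nonempty families of disjoint admissible sets, since $X_A$ is contractible when $U_A\notin L_\DD$. Substitute $\cW_{A_i}$ for $X_{A_i}$ and expand. A term with blocks $B_1,\dots,B_p$ acquires $2p-2r$ further suspensions, which gives the stated exponent. It occurs once for each way of dividing the $p$ blocks into groups and ordering each group cyclically. There are $p!$ such ways.
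\end{proof}

\section{Examples that are not split}\label{sec-examples}

We first show that the range in Theorem~\ref{thm-range} cannot be widened.

\begin{example}\label{ex-sharp}
Let $k\ge2$ and $n=2k+1$, and let the facets of $\DD$ be the sets of $k+1$ consecutive residues modulo $n$. Then $\DD$ is pure of dimension $k$, and $s=k-2$. The facets of the link of $0$ are the sets of $k$ consecutive terms of the sequence $-k,\dots,-1,1,\dots,k$, and their left-to-right order is a shelling. So the links of all nonempty faces are Cohen--Macaulay over $\ZZ$. Since $\DD$ is connected, \eqref{eq-range} holds with $s+1$ in place of $s$.

The facets span closed arcs of length $k$ in the circle $\RR/n\ZZ$. The nonempty intersections of these arcs are contractible, and their nerve is $N_{[n]}$. The three edges
$$
\{1,\dots,k\},\qquad\{2,\dots,k+1\},\qquad\{k+2,\dots,2k+1\}
$$
form a triangle of $X_{[n]}$. The arcs of the corresponding facets cover the circle, and their nerve is the boundary of this triangle. By (T5), that boundary is essential in $N_{[n]}$. It is null-homotopic in $X_{[n]}$, so $\DD$ is not split.
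\end{example}

In this example the failure is visible in homology. In the next one it is not. The construction is close to that of Iriye and Yano \cite{IY}, who used the Hopf map to find a Golod complex whose moment-angle complex is not a suspension. We add one simplex at a time in order to control all the links.

\begin{proposition}\label{prop-hopf}
There is a complex $\DD$ such that
\begin{enumerate}[\rm(1)]
\item the link of every face, including the empty face, is contractible or homotopy equivalent to a sphere;
\item $R_\DD$ is Golod over every field;
\item $L_\DD\simeq\Sigma\CP^2$.
\end{enumerate}
In particular, no suspension of $L_\DD$ is a wedge of spheres, and $\DD$ is not split.
\end{proposition}

\begin{proof}
Let $P$ be a PL triangulation of $\CP^2$ on a vertex set $V$ with $|V|\ge11$, and let $F$ be a facet of $P$. Choose subcomplexes
$$
\partial F=K_0\subset K_1\subset\dots\subset K_r=P-\{F\},
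$$
each obtained from the previous one by adding a single face. Take a set $A=\{a_0,\dots,a_r\}$ of new vertices, put $A_i=\{a_i,\dots,a_r\}$, and define a complex on $V\cup A$ by
$$
\DD=2^V\cup\bigcup_{i=0}^r\bigl(K_i*2^{A_i}\bigr).
$$
One edge is $A$. Every other edge omits $a_r$ and contains all but at most five elements of $V$, so any two of these other edges meet.

For $\tau\subseteq V$ write $K_i^\tau=\LK_{K_i}\tau$. Terms with $\tau\notin K_i$ are omitted from the unions below. If $\tau\in K_r-K_0$, then $K_r^\tau=\LK_P\tau$ is a sphere. If $\tau\in K_0$, then $K_r^\tau$ is $\LK_P\tau$ with one facet removed. This is equivalent to $\Sp^2$ for $\tau=\emptyset$ and is contractible otherwise.

\smallskip
\emph{Step 1. The links.} Consider a face $\tau\cup\alpha$ with $\tau\subseteq V$ and $\alpha\subseteq A$.

If $\alpha=\emptyset$ and $\tau\notin K_r$, the link is $2^{V-\tau}$, which is contractible or $\Sp^{-1}$. If $\alpha=\emptyset$ and $\tau\in K_r$, the link is the union of $2^{V-\tau}$ and a cone with apex $a_r$, and these meet in $K_r^\tau$. So it is equivalent to $\Sigma K_r^\tau$.

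Now let $\alpha\ne\emptyset$, and let $j$ be the least index with $a_j\in\alpha$. The link is $\bigcup_{i\le j}K_i^\tau*2^{A_i-\alpha}$, which is a cone unless $\alpha=A_j$. Suppose $\alpha=A_j$. If $j=0$, the link is the sphere $K_0^\tau$. If $j\ge1$ and $\tau\notin K_{j-1}$, it is $\Sp^{-1}$. Otherwise the terms with $i<j$ form a cone with apex $a_{j-1}$ that contains $K_{j-1}^\tau$, and the term $K_j^\tau$ adds at most one face to this cone. This proves (1).

\smallskip
\emph{Step 2. The spaces $\cW_B$.} If $B$ has no splitting, then $X_B\simeq\cW_B$. Suppose that $B$ has a splitting. Of two disjoint edges one must be $A$, so $B=(V-\tau)\cup A$ with $\tau\in K_0$. A partition of $B$ into more than one admissible set has exactly two blocks, $V-\tau'$ and $A\cup(\tau'-\tau)$, where $\tau\subseteq\tau'\in K_0$. The only edge in the second block is $A$, so $\DD_{A\cup(\tau'-\tau)}=2^{\tau'-\tau}$. This is contractible unless $\tau'=\tau$. Since $\DD_{V-\tau}=K_0^\tau$ is a sphere of dimension $3-|\tau|$, we get
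$$
\cW_B\simeq\Sigma K_r^\tau\vee\Sp^{5-|\tau|}\simeq
\begin{cases}
\Sp^{5-|\tau|}&\text{if }\tau\ne\emptyset,\\
\Sp^3\vee\Sp^5&\text{if }\tau=\emptyset.
\end{cases}
$$

\smallskip
\emph{Step 3. The spaces $X_B$.} Keep $B=(V-\tau)\cup A$, and let $E'=E_B-\{A\}$. No member of $E'$ contains $a_r$, so $2^{E'}\subseteq X_B$. By (T2), $X_B$ is equivalent to the suspension of the link of its vertex $A$.

The members of $E'$ meet pairwise. Hence, for $S\subseteq E'$, the family $S\cup\{A\}$ is connected on $B$ exactly when $S$ covers $V-\tau$ and some member of $S$ meets $A$. The link of the vertex $A$ is therefore $N'\cup2^{E_{V-\tau}}$, where $N'$ consists of the subsets of $E'$ that do not cover $V-\tau$. These two complexes meet in $N_{V-\tau}$.

Now $N'$ is the nerve of the cover of $K_r^\tau$ by the simplices on $(V-\tau)-e$, for $e\in E'$. Those with $e\in E_{V-\tau}$ cover $K_0^\tau$ and have nerve $N_{V-\tau}$. By (T5), the link of the vertex $A$ is equivalent to $K_r^\tau$ with a cone attached along $K_0^\tau$, and this space is $\LK_P\tau$. Thus
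$$
X_B\simeq\Sigma\LK_P\tau\simeq
\begin{cases}
\Sp^{5-|\tau|}&\text{if }\tau\ne\emptyset,\\
\Sigma\CP^2&\text{if }\tau=\emptyset.
\end{cases}
$$

\smallskip
By Steps 2 and 3, $X_B$ and $\cW_B$ have the same Betti numbers over every field, for every admissible $B$. Proposition~\ref{prop-golod} gives (2). Since $X_{V\cup A}$ is not contractible, $U_{V\cup A}$ lies in $L_\DD$ and is its top element, which gives (3). Finally, $Sq^2$ acts nontrivially on the mod $2$ cohomology of every suspension of $\CP^2$, and trivially on that of a wedge of spheres.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} P. Beben and J. Grbi\'c, Configuration spaces and polyhedral products, \emph{Adv. Math.} 314 (2017), 378--425.

\bibitem{Berglund} A. Berglund, Poincar\'e series of monomial rings, \emph{J. Algebra} 295 (2006), 211--230; section numbers refer to arXiv:math/0412282.

\bibitem{BBH} A. Berglund, J. Blasiak and P. Hersh, Combinatorics of multigraded Poincar\'e series for monomial rings, \emph{J. Algebra} 308 (2007), 73--90.

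\bibitem{Bjorner} A. Bj\"orner, Topological methods, in \emph{Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BWa} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets I, II, \emph{Trans. Amer. Math. Soc.} 348 (1996), 1299--1327, and 349 (1997), 3945--3975.

\bibitem{BWW} A. Bj\"orner, M. Wachs and V. Welker, On sequentially Cohen--Macaulay complexes and posets, \emph{Israel J. Math.} 169 (2009), 295--316.

\bibitem{BWal} A. Bj\"orner and J. Walker, A homotopy complementation formula for partially ordered sets, \emph{European J. Combin.} 4 (1983), 11--19.

\bibitem{BWe} A. Bj\"orner and V. Welker, The homology of ``$k$-equal'' manifolds and related partition lattices, \emph{Adv. Math.} 110 (1995), 277--313.

\bibitem{BZ} A. Bj\"orner and G. Ziegler, Broken circuit complexes: factorizations and generalizations, \emph{J. Combin. Theory Ser. B} 51 (1991), 96--126.

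\bibitem{FV} M. Filakovsk\'y and L. Vok\v r\'\i nek, Are two given maps homotopic? An algorithmic viewpoint, \emph{Found. Comput. Math.} 20 (2020), 311--330.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{HRW} J. Herzog, V. Reiner and V. Welker, Componentwise linear ideals and Golod rings, \emph{Michigan Math. J.} 46 (1999), 211--223.

\bibitem{IK1} K. Iriye and D. Kishimoto, Decompositions of suspensions of spaces involving polyhedral products, \emph{Algebr. Geom. Topol.} 16 (2016), 825--841.

\bibitem{IK2} K. Iriye and D. Kishimoto, Fat-wedge filtration and decomposition of polyhedral products, \emph{Kyoto J. Math.} 59 (2019), 1--51.

\bibitem{IY} K. Iriye and T. Yano, A Golod complex with non-suspension moment-angle complex, \emph{Topology Appl.} 225 (2017), 145--163.

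\bibitem{Kim} S. Kim, Shellable complexes and topology of diagonal arrangements, \emph{Discrete Comput. Geom.} 40 (2008), 190--213; arXiv:math/0610941.

\bibitem{Kozlov} D. Kozlov, A class of hypergraph arrangements with shellable intersection lattice, \emph{J. Combin. Theory Ser. A} 86 (1999), 169--176.

\bibitem{Lyubeznik} G. Lyubeznik, A new explicit finite free resolution of ideals generated by monomials in an $R$-sequence, \emph{J. Pure Appl. Algebra} 51 (1988), 193--195.

\bibitem{Miyata} T. Miyata, Note on direct summands of modules, \emph{J. Math. Kyoto Univ.} 7 (1967), 65--69.

\bibitem{PRW} I. Peeva, V. Reiner and V. Welker, Cohomology of real diagonal subspace arrangements via resolutions, \emph{Compositio Math.} 117 (1999), 99--115.

\bibitem{Sullivan} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, \emph{Ann. of Math.} 100 (1974), 1--79.

\bibitem{Tril} V. Tril, On the connection between coordinate and diagonal arrangement complements, arXiv:2409.18001.

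\bibitem{ZZ} G. Ziegler and R. \v Zivaljevi\'c, Homotopy types of subspace arrangements via diagrams of spaces, \emph{Math. Ann.} 295 (1993), 527--548.

\end{thebibliography}

\end{document}
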